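\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\GK}{\Gamma_K}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Hmin}{\overline{\mathcal{H}}}
\newcommand{\Htor}{\widetilde{\mathcal{H}}(N)}
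\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\That}{\widehat{\mathcal{T}}_N}
\newcommand{\Dpre}{\mathcal{D}_{\mathrm{pre}}}
\newcommand{\cha}{\widehat{\operatorname{CH}}{}}
\newcommand{\ddc}{dd^c}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\norm}{N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fh}{ht}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\amap}{a}

\title{Hecke correspondences and arithmetic intersection numbers
on Hilbert modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bruinier, Burgos Gil, and
K\"uhn on Hilbert modular surfaces of prime discriminant: the
modularity of the generating series of arithmetic Hirzebruch-Zagier
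divisors, the formula for the arithmetic volume, and the formula for
the Faltings heights of these divisors. Hecke correspondences show
that the generating series of arithmetic intersection numbers is an
Eisenstein series, so that only its coefficient belonging to the
diagonal has to be computed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The arithmetic intersection numbers of automorphic line bundles on a
Shimura variety are expected to be logarithmic derivatives of
$L$-functions. For modular curves this was shown by Bost and by K\"uhn
\cite{Ku}. This paper is concerned with the next case, that of the
Hilbert modular surface of a real quadratic field $K$ of prime
discriminant $D$.

Hirzebruch and Zagier \cite{HZ} found a sequence of curves $T(m)$ on
this surface whose cohomology classes are the coefficients of a modular
form of weight two. Bruinier, Burgos Gil, and K\"uhn \cite{BBK} lifted
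this theorem to the arithmetic Chow group. They intersected the
resulting series with the square of the metrized line bundle of modular
forms, and so found the arithmetic volume of the surface and the
heights of the compact curves $T(m)$. These are Theorems A, B, and C
below.

Most of the work in \cite{BBK} goes into Theorem B. There the
coefficient of index $p$ is computed, modulo $\Q\log p$, for every
split prime $p$. This requires a supply of Borcherds products in
general position, a formula for triple star products together with
estimates for its boundary terms, and a modular morphism from an
integral model of $X_0(p)$ onto $T(p)$. The remaining coefficients are
reached through a density theorem, whose proof uses Deligne's bound and
the Galois representations attached to newforms. Later work has aimed
at other Shimura varieties. H\"ormann \cite{Ho} and Howard and Madapusi
Pera \cite{HM} treat orthogonal groups. Bruinier and Howard \cite{BH}
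treat unitary groups, again by way of split primes and a density
theorem, and Guo \cite{Guo} treats unitary groups over totally real
fields.

Our proof dispenses with all the steps just listed. It rests on the
observation that a Hecke correspondence of degree $p+1$ multiplies the
height of \emph{every} curve on the surface by $p+1$, modulo
$\Q\log p$. Hence the generating series of intersection numbers is,
modulo $\Q\log p$, an eigenform of the $p$-th Hecke operator with
eigenvalue $p+1$. No cusp form has this eigenvalue. Using two primes
$p$ we see that the series is a multiple of the Eisenstein series. The
multiple is read off from $T(1)$, which is the modular curve of level
one.

We use no result of \cite{BBK}. We quote the formalism of arithmetic
intersection theory, the basic properties of the integral models and of
the curves $T(m)$, the existence theorem for Borcherds products,
Bruinier's construction of the Green functions, and the formula of Bost
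and K\"uhn in level one. All of these are also inputs to \cite{BBK}.

\medskip

The sections are arranged as follows.

\medskip

Section 1 collects three formulas from arithmetic intersection theory.

In Section 2 we study the automorphic Green function $G_m$ of $T(m)$.
Its shape at the cusps follows from a version of the Koecher principle,
and its growth on a smooth compactification from the Schwarz lemma (for
Poincar\'e growth in general see \cite{Mu}). Its normalizing constant
and its integral are computed by the method of \cite{Za} and
\cite{BBK}. The results of this section are known; see also \cite{BK}
and \cite{Bu}.

Section 3 recalls Borcherds products and expresses their Petersson
norms through the $G_m$, a formula which goes back to \cite{Br}.

In Section 4 we attach a real-valued height to every curve on the
surface of level one, and determine its behavior under Hecke
correspondences. The idea that an isogeny changes heights only at the
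primes dividing its degree is that of Faltings' isogeny lemma
\cite{Fa}. For the Hodge class on Shimura curves and modular curves,
Hecke relations of this kind were used by Zhang \cite{Zh} and Autissier
\cite{Au}. The removal of an ambiguity in $\Q\log p$ by varying $p$
occurs already in \cite{BBK}. What seems to be new is the use of these
relations to eliminate the cuspidal part of the generating series.

Section 5 contains the proofs of the main theorems. The boundary is
dealt with by truncating the Petersson metric, a standard device in
pluripotential theory (compare \cite{BeFr}). To state the theorems, let
$\GK=\SL_2(\OK)$, let $N\ge3$, and let $\Htor$ be a projective toroidal
compactification over $\Z[\zeta_N,1/N]$ of the Hilbert modular scheme
of full level $N$. Its degree over the coarse moduli scheme of level
one is
\[
d_N=[\Q(\zeta_N):\Q]\,[\GK:\GK(N)],
\]
where the index is that of the groups of transformations of $\HH^2$.
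On $\Htor$ we have the line bundle $\overline{\calM}_k$ of modular
forms of (sufficiently divisible) weight $k$ with its Petersson metric,
the class $\Mhat=\frac1k\widehat{c}_1(\overline{\calM}_k)$, and the
arithmetic divisors $\That(m)=(\calT_N(m),G_m)$. Intersection numbers
lie in $\R_N=\R/\sum_{p\mid N}\Q\log p$.

Put $\chi=\left(\frac D\cdot\right)$. Let $M_2^+(D,\chi)$ be the space
of holomorphic modular forms of weight $2$, level $D$, and character
$\chi$ whose $m$-th coefficient vanishes whenever $\chi(m)=-1$. It has
a basis with rational coefficients, and it is the direct sum of its
cuspidal subspace and the line spanned by
\[
E(\tau)=1+\frac{2}{L(-1,\chi)}\sum_{m>0}\sigma_m(-1)q^m,\qquad
\sigma_m(s)=m^{(1-s)/2}\sum_{d\mid m}d^s\big(\chi(d)+\chi(m/d)\big)
\]
(see \cite{BB}, Section 3). We abbreviate
\[
C_K=\frac{\zeta_K'(-1)}{\zeta_K(-1)}+\frac{\zeta'(-1)}{\zeta(-1)}
+\frac32+\frac12\log D .
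\]

\begin{theorema}
The series $\widehat A(\tau)=-\frac12\Mhat+\sum_{m>0}\That(m)q^m$
belongs to
\[
M_2^+(D,\chi)\otimes_\Q\cha^1(\Htor,\Dpre)_\Q .
\]
\end{theorema}

\begin{theoremb}
With coefficients in $\R_N$ one has
\[
\widehat A(\tau)\cdot\widehat{c}_1(\overline{\calM}_k)^2
=\frac{k^2}{2}\,d_N\,\zeta_K(-1)\,C_K\cdot E(\tau).
\]
The constant term of this identity reads
$\overline{\calM}_k^{\,3}=-k^3d_N\,\zeta_K(-1)\,C_K$.
\end{theoremb}

\begin{theoremc}
Suppose that $T(m)$ is non-empty and does not meet the cusps. Then, in
$\R_N$,
\[
\fh_{\overline{\calM}_k}(\calT_N(m))=-(2k)^2d_N\vol(T(m))
\left(\frac{\zeta'(-1)}{\zeta(-1)}+\frac12
+\frac12\frac{\sigma_m'(-1)}{\sigma_m(-1)}\right).
\]
\end{theoremc}

After division by $d_N$ the right hand sides are real numbers that do
not depend on $N$. Two coprime levels therefore give identities in
$\R$, as in \cite{BBK}. In level one we obtain the height formula in
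$\R$ for all $m$, including those for which $T(m)$ meets the cusps; see
\eqref{eq:allheights}.

\section{Arithmetic intersection numbers with singular metrics}

We recall what we need from \cite{BGS}, \cite{BKK}, and \cite{Bos}. We
put $\ddc=\frac{i}{\pi}\partial\bar\partial$. A Green function for a
divisor with local equation $f$ has the singularity $-\log|f|$, and the
Chern form of a hermitian line bundle is locally $-\ddc\log\|s\|$.

\subsection{Pre-log singular metrics}

Let $\calX$ be a regular scheme, projective and flat of relative
dimension two over $\Z[1/N]$, with a normal crossing divisor on its
generic fiber, called the boundary. A smooth function $u$ on the
complement of the boundary in $\calX(\C)$ is \emph{pre-log-log} if the
following holds in each chart in which the boundary is a union of
coordinate axes $q_i=0$: the norms of $u$, $du$, and
$\partial\bar\partial u$ for the Poincar\'e metric are bounded by a
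power of $\prod_i\log\log|q_i|^{-1}$. A metric on a line bundle is
\emph{pre-log singular} if it is $e^{-u}$ times a smooth metric, with
$u$ pre-log-log.

Such hermitian line bundles have classes in $\cha^1(\calX,\Dpre)$. On
these classes there is a symmetric trilinear intersection product with
values in $\R_N$, which for smooth metrics is that of Gillet and
Soul\'e (\cite{BKK}, Chapter 7). If $\amap(u)$ is the class of the
trivial bundle with $\|1\|=e^{-u}$, then
\begin{equation}\label{eq:a}
\amap(u)\cdot\alpha\cdot\beta
=\int_{\calX(\C)}u\,c_1(\alpha)\wedge c_1(\beta).
\end{equation}

Let $Z$ be a divisor and $g$ a Green function such that $\|1\|=e^{-g}$
is a pre-log singular metric on $\mathcal O(Z)$. If the metric of
$\overline\calL$ is smooth, then
\begin{equation}\label{eq:ht}
(Z,g)\cdot\overline\calL^{\,2}
=\fh_{\overline\calL}(Z)+\int_{\calX(\C)}g\,c_1(\overline\calL)^2 .
\end{equation}
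This is the classical formula of \cite{BGS} when $e^{-g}$ is a smooth
metric, and \eqref{eq:a} extends it to the other $g$. The height of a
horizontal prime divisor is the self-intersection number of the
pull-back of $\overline\calL$ to its normalization. If no component of
$Z$ lies in the boundary, the height is also defined for pre-log
singular $\overline\calL$, and \eqref{eq:ht} remains true (\cite{BKK},
Chapter 7). We need this last case only to interpret Theorem C.

\subsection{Arithmetic surfaces}

Let $\calC$ be a normal integral scheme, projective and flat of
relative dimension one over $\Z$. Let $\overline\calL_0$ be a line
bundle with a smooth metric. Let $\overline\calL$ be obtained from it
by multiplying the metric by $e^{-u}$, where $u$ lies in the Sobolev
space $L^2_1(\calC(\C))$. Following \cite{Bos}, Section 5, one puts
\begin{equation}\label{eq:bost}
\overline\calL^{\,2}=\overline\calL_0^{\,2}
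+2\int_{\calC(\C)}u\,c_1(\overline\calL_0)
-\frac i\pi\int_{\calC(\C)}\partial u\wedge\bar\partial u\ \in\R .
\end{equation}
This is continuous in $u$, and for smooth $u$ it is the usual
self-intersection number. So it does not depend on the choice of
$\overline\calL_0$, and pull-back by a dominant morphism multiplies it
by the degree. It changes by an element of $\Q\log p$ if $\calL$ is
twisted by a Cartier divisor supported over $p$, or if the metric is
multiplied by a power of $p$.

\section{Green functions on Hilbert modular surfaces}

We write $\nu'$ for the conjugate of $\nu\in K$, and
$\mathfrak d=(\sqrt D)$. For $z=(z_1,z_2)=x+iy\in\HH^2$ we put
$Y=y_1y_2$ and $\tr(\nu z)=\nu z_1+\nu'z_2$. As usual
$\e(w)=e^{2\pi iw}$, and $\Delta_j=y_j^2(\partial_{x_j}^2+
\partial_{y_j}^2)$. Let $X=\GK\backslash\HH^2$, and let $\overline X$
be the normal projective surface obtained by adding the cusps. The
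Petersson norm of a modular form $F$ of weight $k$ is
$\|F\|=|F|\,(16\pi^2Y)^{k/2}$. Its Chern form is $k\omega$, where
\[
\omega=\frac1{4\pi}\left(\frac{dx_1dy_1}{y_1^2}
+\frac{dx_2dy_2}{y_2^2}\right),\qquad\int_X\omega^2=\zeta_K(-1).
\]
A general reference is \cite{Ge}.

\subsection{Functions near a cusp}

Each cusp can be written as $g\infty$, where $g\in\SL_2(K)$ satisfies
$g^{-1}\OK^2=\mathfrak c\oplus\mathfrak c^{-1}$ for a fractional ideal
$\mathfrak c$. We fix such a $g$, taking $g=1$ for the cusp $\infty$.
To work \emph{near the cusp} means to pull back by $g$ and to restrict
to a region $Y>C$ with $C$ large. The stabilizer of the cusp is then
generated by the translations by $\mathfrak t=\mathfrak c^2$ and by
$z\mapsto(\eta z_1,\eta^{-1}z_2)$, where $\eta>1$ is the square of the
fundamental unit. It acts freely, and has a fundamental domain on which
$x$ and $\log(y_1/y_2)$ are bounded. Since $\omega^2$ is a multiple of
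$dx\,d\log(y_1/y_2)\,dY/Y^2$, the function $\sqrt Y$ is integrable near
the cusp. We write $\mean v$ for the mean value of a function $v$ over
$x\in\R^2/\mathfrak t$. It is a function of $y$.

Call a smooth invariant function $u$ near a cusp \emph{tame} if $du$
and $\partial\bar\partial u$ are bounded for the invariant metric of
$\HH^2$. For example, $\log Y$ is tame.

\begin{lemma}\label{lem:tame}
Let $U$ be a product of discs and punctured discs, let $f$ be a
holomorphic map from $U$ to a punctured neighborhood of a cusp, and let
$u$ be tame. Then $f^*u$ is pre-log-log near the origin. If
$\dim U=1$, it is of class $L^2_1$ near the origin.
\end{lemma}

\begin{proof}
The map $f$ lifts to a holomorphic map $\HH^{\dim U}\to\HH^2$, which is
Lipschitz by the Schwarz-Pick lemma. So $f^*du$ and
$f^*\partial\bar\partial u$ are bounded for the Poincar\'e metric.
Integrating the first bound along paths gives
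$f^*u=O(1+\sum_i\log\log|q_i|^{-1})$, the sum being over the punctured
factors. The last assertion holds because a small punctured disc has
finite Poincar\'e area.
\end{proof}

\begin{lemma}\label{lem:koecher}
Let $v$ be a smooth invariant function near a cusp such that
$\Delta_1v=\Delta_2v=0$. Then $\mean v$ is affine in each of $y_1$ and
$y_2$. On the fundamental domain, $v-\mean v$ and its derivatives are
$O(e^{-\epsilon\sqrt Y})$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
The first claim is clear. Write $v=\sum_\nu v_\nu(y)\e(\tr(\nu x))$.
For $\nu\ne0$ the differential equations give
\[
v_\nu(y)=e^{2\pi|\nu|y_1}P_+(y_2)+e^{-2\pi|\nu|y_1}P_-(y_2),
\]
where $P_+$ and $P_-$ are linear combinations of
$e^{\pm2\pi|\nu'|y_2}$. By invariance,
$v_\nu(\eta^jy_1,\eta^{-j}y_2)=v_{\eta^j\nu}(y)$, and this is bounded
in $j$ for fixed $y$. A non-zero $P_+$ vanishes at $0$ to order at most
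one, so letting $j\to\infty$ shows that $P_+=0$. By symmetry,
$v_\nu(y)=c_\nu e^{-2\pi(|\nu|y_1+|\nu'|y_2)}$. These coefficients are
uniformly bounded on a cross-section $Y=\text{const}$ of the
fundamental domain. The estimate follows on replacing $y$ by $ty$ with
$t\to\infty$.
\end{proof}

\subsection{Hirzebruch-Zagier divisors}

Let $V$ be the lattice of matrices $A=\mat a\nu{\nu'}b$ with
$a,b\in\Z$ and $\nu\in\mathfrak d^{-1}$, that is, of hermitian forms
with integral values on $\OK^2$. Let $V_m$ be the subset on which
$\det A=m/D$, and put
\[
A[z]=az_1z_2+\nu z_1+\nu'z_2+b .
\]
The sum of the curves $A[z]=0$ for $A\in V_m/\{\pm1\}$ descends to an
algebraic divisor on $X$. We write $T(m)$ for this divisor and for its
closure in $\overline X$, and we put
$\vol(T(m))=\frac12\int_{T(m)}\omega$. If $\chi(m)=-1$, then $V_m$ is
empty and $\sigma_m=0$, and all objects indexed by $m$ are understood
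to be zero.

Near a cusp, $V$ is replaced by the lattice of hermitian forms that are
integral on $\mathfrak c\oplus\mathfrak c^{-1}$. We divide it by
$\norm(\mathfrak c)$, so that $b$ again runs through $\Z$. If $a\ne0$,
then
\begin{equation}\label{eq:square}
A[z]=a\big((z_1+\nu'/a)(z_2+\nu/a)+\det A/a^2\big),
\end{equation}
and the corresponding curve lies in the region $Y\le\det A/a^2$. The
terms with $a=0$ are $\pm(\tr(\lambda z)+b)$ with $b\in\Z$ and
$\lambda\in\Lambda$. Here $\Lambda$ is the set of positive elements of
a fixed negative norm in a fractional ideal. It is a finite union of
$\eta^\Z$-orbits, and $\tr(\lambda\mathfrak t)\subset\Z$. Consider the
local Borcherds product (compare \cite{BF})
\[
\Psi_m(z)=\prod_{\lambda\in\Lambda}
\pm\big(\e(\lambda z_1)-\e(-\lambda'z_2)\big),
\]
with the sign $+$ for $\lambda<1$ and $-$ otherwise. The factors tend
to $1$ geometrically, so the product converges. Near the cusp its
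divisor is $T(m)$. The unit $\eta$ changes $\Psi_m$ by a sign. The
translations multiply it by a character, which is therefore trivial on
$(\eta-1)\mathfrak t$ and has finite order. Thus a power of $\Psi_m$ is
invariant, and by normality it is holomorphic at the cusp. As the other
singular points of $\overline X$ are quotient singularities, $T(m)$ is
$\Q$-Cartier. The function $\psi_m=-\log|\Psi_m|$ is bounded below near
the cusp, and Jensen's formula gives
\begin{equation}\label{eq:jensen}
\mean{\psi_m}=2\pi\sum_{\lambda\in\Lambda}
\min(\lambda y_1,|\lambda'|y_2).
\end{equation}

\subsection{Automorphic Green functions and their integrals}

Let $Q_{s-1}$ be the Legendre function of the second kind. For
$\Re(s)>1$ put
\[
\Phi_m(z,s)=\sum_{A\in V_m}
Q_{s-1}\left(1+\frac{|A[z]|^2}{2Y\det A}\right).
\]
We take the following from \cite{Br} (Theorem 1 and Section 3.3). The
series continues meromorphically to $\Re(s)>3/4$, locally uniformly in
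$z$ once the finitely many locally singular terms are set aside. At
$s=1$ it has a simple pole whose residue $\varphi_m$ does not depend on
$z$. In particular the limit
\[
\Phi_m(z)=\lim_{s\to1^+}\Big(\Phi_m(z,s)-\frac{\varphi_m}{s-1}\Big)
\]
exists in $L^1_{\mathrm{loc}}$. Locally on $\HH^2$ it differs by a
smooth function from $-\log|f|^2$, where $f$ is an equation of $T(m)$,
and outside $T(m)$ it satisfies $\Delta_j\Phi_m=\varphi_m$. We also use
two integrals from Lemmas 1 and 2 of \cite{Br}. For $Y>B>0$ and
$v\ge w>0$,
\begin{align}
\int_{\R^2}Q_{s-1}\Big(1+\frac{|z_1z_2+B|^2}{2BY}\Big)dx_1dx_2
&=\frac{\pi\Gamma(s-\frac12)^2}{2\Gamma(2s)}(4B)^sY^{1-s},
\label{eq:int1}\\
\int_\R Q_{s-1}\Big(1+\frac{t^2+(v-w)^2}{2vw}\Big)dt
&=\frac{2\pi}{2s-1}\,v^{1-s}w^s .\label{eq:int2}
\end{align}
Apply \eqref{eq:square} and \eqref{eq:int1} to the terms with $a\ne0$,
and \eqref{eq:int2} to the others. Near any cusp, for $s>1$, this gives
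\begin{equation}\label{eq:mean}
\mean{\Phi_m(\cdot,s)}=\alpha(s)Y^{1-s}
+\frac{4\pi}{2s-1}\sum_{\lambda\in\Lambda}
\max(\lambda y_1,|\lambda'|y_2)^{1-s}\min(\lambda y_1,|\lambda'|y_2)^s,
\end{equation}
where $\alpha(s)$ depends on the cusp but not on $y$.

\begin{lemma}\label{lem:alpha}
We have $\varphi_m=-\sigma_m(-1)/L(-1,\chi)$. At the cusp $\infty$,
\[
\alpha(s)=\frac{\varphi_m}{s-1}+L_m-\varphi_m\log(16\pi^2)+O(s-1),
\]
where
\[
L_m=\varphi_m\left(2\frac{L'(-1,\chi)}{L(-1,\chi)}
-2\frac{\sigma_m'(-1)}{\sigma_m(-1)}+\log D\right).
\]
\end{lemma}

\begin{proof}
Let $n(b)$ be the number of $\xi\in\OK/b\OK$ with
$\norm(\xi)\equiv m\pmod b$. It is multiplicative in $b$. Writing
$\nu=\xi/\sqrt D$, we see that the $A\in V_m$ with a given $a>0$ form
$n(aD)/D$ orbits under translation. The lattice $\OK$ has covolume
$\sqrt D$, so
\[
\alpha(s)=\frac{\pi\Gamma(s-\frac12)^2}{\sqrt D\,\Gamma(2s)}
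\Big(\frac{4m}D\Big)^s\sum_{a\ge1}\frac{n(aD)}{D}a^{-2s}.
\]
If $c$ is prime to $tD$, the Gauss sum
$\sum_{\xi\bmod c}\e(t\norm(\xi)/c)$ equals $\chi(c)c$. For $b$ prime
to $D$, finite Fourier inversion and the formula for Ramanujan sums
therefore give
\[
n(b)=b\sum_{c\mid b}\frac{\chi(c)}c\sum_{d\mid(c,m)}d\,\mu(c/d),
\]
and hence
\[
\sum_{D\nmid b}n(b)b^{-w}=(1-D^{1-w})\frac{\zeta(w-1)}{L(w,\chi)}
\sum_{d\mid m}\chi(d)d^{1-w}.
\]
Let $m=D^\delta m_0$ with $D\nmid m_0$. For $r\le\delta$ the congruence
modulo $D^r$ says that $\xi\in\mathfrak d^r$, so $n(D^r)=D^r$. For
$r>\delta$ we get $n(D^r)=(1+\chi(m_0))D^r$, because the norm maps the
local units onto the squares in $\Z_D^\times$. The Euler factor at $D$
is thus $(1+\chi(m_0)D^{\delta(1-w)})/(1-D^{1-w})$. Multiplying, we
obtain
\[
m^s\sum_{a\ge1}\frac{n(aD)}{D}a^{-2s}
=\frac{\zeta(2s-1)}{L(2s,\chi)}\,\sigma_m(1-2s).
\]
The functional equation of $L(s,\chi)$ and the duplication formula now
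give
\[
\alpha(s)=-2\zeta(2s-1)\Big(\frac{\pi^2}D\Big)^{1-s}
\frac{\Gamma(s-\frac12)}{\Gamma(\frac32-s)}\,
\frac{\sigma_m(1-2s)}{L(1-2s,\chi)} .
\]
Its residue at $s=1$ is $\varphi_m$, by \eqref{eq:mean}. The lemma
follows from $2\zeta(2s-1)=(s-1)^{-1}-2\Gamma'(1)+O(s-1)$ and
$2\Gamma'(\frac12)/\Gamma(\frac12)=2\Gamma'(1)-\log16$.
\end{proof}

The Green function in Theorems A, B, and C is
\[
G_m=\tfrac12(\Phi_m-L_m).
\]
Note also that $E(\tau)=1-2\sum_{m>0}\varphi_mq^m$.

\begin{proposition}\label{prop:green}
i) Near each cusp,
\[
G_m=\psi_m-\frac{\varphi_m}2\log(16\pi^2Y)+v_m,
\]
where $v_m$ is bounded and tame. At the cusp $\infty$ we have
$\mean{v_m}=0$.

ii) We have
$\vol(T(m))=\frac12\zeta_K(-1)\varphi_m=\frac1{24}\sigma_m(-1)$. The
function $G_m$ is integrable, and
\begin{equation}\label{eq:greenint}
\int_XG_m\,\omega^2=-\frac{\sigma_m(-1)}{24}
\left(2\frac{L'(-1,\chi)}{L(-1,\chi)}+1+\log D\right)
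+\frac{\sigma_m'(-1)}{12}.
\end{equation}
\end{proposition}

\begin{proof}
The second term in \eqref{eq:mean} is continuous in $(y,s)$,
homogeneous of degree one in $y$, and invariant under $\eta$. So it is
$O(\sqrt Y)$, uniformly for $1\le s\le2$. At $s=1$ it equals
$2\mean{\psi_m}$, by \eqref{eq:jensen}. The convergence in
$L^1_{\mathrm{loc}}$ shows that, at every cusp,
$\alpha(s)-\varphi_m/(s-1)$ has a limit as $s\to1$.

i) The function $v_m$ defined by the stated equation is smooth, and it
is annihilated by $\Delta_1$ and $\Delta_2$. Letting $s\to1$ in
\eqref{eq:mean} shows that $\mean{v_m}$ is constant. At $\infty$ the
constant is zero, by Lemma \ref{lem:alpha}. Now apply Lemma
\ref{lem:koecher}.

ii) Since $\psi_m$ is bounded below and has mean $O(\sqrt Y)$, it is
integrable near the cusp. So $G_m$ is integrable. The mean of
$\Phi_m(\cdot,s)-\varphi_m/(s-1)$ is $O(\sqrt Y)$, uniformly for
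$1<s\le2$. Applying dominated convergence to these means, we get
\[
\int_X\Phi_m\,\omega^2=\lim_{s\to1^+}
\left(\int_X\Phi_m(z,s)\,\omega^2
-\frac{\varphi_m\zeta_K(-1)}{s-1}\right).
\]
The argument of $Q_{s-1}$ in the term indexed by $A$ is $\cosh$ of the
hyperbolic distance from $z_1$ to the solution $w$ of $A[(w,z_2)]=0$.
The integral of this term against $dx_1dy_1/(4\pi y_1^2)$ is therefore
$\frac12\int_1^\infty Q_{s-1}(t)\,dt=1/(2s(s-1))$. Unfolding gives
\[
\int_X\Phi_m(z,s)\,\omega^2=\frac{2\vol(T(m))}{s(s-1)},
\]
with one factor $2$ coming from $\pm A$ and one from $\omega^2$. The
limit above is finite, so $2\vol(T(m))=\varphi_m\zeta_K(-1)$, and its
value is $-2\vol(T(m))$. The assertions follow, since
$\zeta_K(-1)=-L(-1,\chi)/12$.
\end{proof}

\section{Borcherds products and their Petersson norms}

The following theorem is due to Borcherds \cite{Bo1}, \cite{Bo2}. In
this form it is obtained by combining Theorem 6, Proposition 8, and
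Theorem 9 of \cite{BB}.

\begin{theorem}\label{thm:borcherds}
Let $r_m$, for $m>0$ with $\chi(m)\ne-1$, be rational numbers, almost
all zero. Assume that $\sum r_mb(m)=0$ for every cusp form
$\sum b(m)q^m$ in $M_2^+(D,\chi)$. After the $r_m$ have been multiplied
by a sufficiently divisible positive integer, there is a meromorphic
modular form $F$ for $\GK$ of weight $\sum r_m\varphi_m$ with divisor
$\sum r_mT(m)$. For $y$ in a suitable open cone $W$ and $Y$ large, it
is given by a normally convergent product
\begin{equation}\label{eq:product}
F(z)=\e(\tr(\rho z))\prod_\nu\big(1-\e(\tr(\nu z))\big)^{c(\nu)} .
\end{equation}
Here $\rho\in\mathfrak d^{-1}$, $c(\nu)\in\Z$, and $\nu$ runs through
the elements of $\mathfrak d^{-1}$ with $\tr(\nu y)>0$ on $W$.
\end{theorem}

\begin{proposition}\label{prop:norm}
For such an $F$ we have $-\log\|F\|=\sum r_mG_m$.
\end{proposition}

\begin{proof}
The function $u=\log\|F\|+\sum r_mG_m$ is smooth on $\HH^2$. By the
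formula for the weight, $\Delta_1u=\Delta_2u=0$, and near a cusp
\[
u=\log\Big|F\prod\Psi_m^{-r_m}\Big|+\sum r_mv_m .
\]
A power of $F\prod\Psi_m^{-r_m}$ is a holomorphic unit on a punctured
neighborhood of the cusp, hence also at the cusp. So $u$ is bounded. By
Lemma \ref{lem:koecher}, $\mean u$ is constant and $du$ decays
exponentially. Green's formula gives $\int_X|du|^2\omega^2=0$, so $u$
is constant. At the cusp $\infty$, for $y\in W$, we have
$\mean u=-2\pi\tr(\rho y)+\sum r_m\mean{\psi_m}$. This is homogeneous
of degree one in $y$, so the constant is zero.
\end{proof}

\section{Integral models and heights of curves}

\subsection{Integral models}

Let $R_k$ be the group of holomorphic modular forms of weight $k$ for
$\GK$ with integral Fourier coefficients at $\infty$. We fix a
sufficiently divisible positive integer $n_0$, and from now on all
weights $k$ are multiples of $n_0$. Put $R=\bigoplus_kR_k$. We use the
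following standard facts (\cite{Ra}, \cite{Ch}, \cite{DP}, \cite{Pa}).

\begin{theorem}\label{thm:models}
i) The ring $R$ is generated by the finitely generated group
$R_{n_0}$. The minimal compactification $\Hmin=\Proj R$ has complex
fiber $\overline X$. We write $\calM_k$ for its tautological line
bundle of weight $k$.

ii) For $k>0$, the elements of $R_k$ are the sections of the $k$-th
power of the Hodge bundle on the moduli stack over $\Z$ of abelian
surfaces $A$ with multiplication by $\OK$ and a polarization
$A\otimes_{\OK}\mathfrak d^{-1}\cong A^\vee$. They have no common zero
on this stack, and one of them has constant term $1$. The value $F(z)$
is obtained by evaluating the section on
$A_z=\C^2/(\OK z+\OK)$ with the form $\frac{dt_1}{t_1}\wedge
\frac{dt_2}{t_2}$, where $t_1,t_2$ is a basis of the characters of the
torus $\C^2/\OK$.

iii) The scheme $\Htor$ is regular and flat over $\Z[\zeta_N,1/N]$, and
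its boundary is a relative normal crossing divisor. There is a morphism
$\pi_N:\Htor\to\Hmin$, quasi-finite outside the boundary, under which
$\calM_k$ pulls back to the line bundle of modular forms. Over each
embedding of $\Q(\zeta_N)$ it is the natural map from a smooth
compactification of $\GK(N)\backslash\HH^2$ to $\overline X$.
\end{theorem}

The divisor $T(m)$ is defined over $\Q$ (\cite{HLR}, \cite{Ge}). By
definition, $\calT_N(m)$ is the Zariski closure of its pull-back to the
generic fiber of $\Htor$. It may contain boundary components. By
Proposition \ref{prop:green} (i) and Lemma \ref{lem:tame}, the pair
$\That(m)=(\calT_N(m),G_m)$ defines a class in
$\cha^1(\Htor,\Dpre)_\Q$. So does $\overline\calM_k$, because $\log Y$
is tame.

\begin{proposition}\label{prop:horizontal}
A Borcherds product $F$ as in Theorem \ref{thm:borcherds}, of weight
$k$, is a rational section of $\calM_k$. Its divisor on $\Htor$ is
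$\sum r_m\calT_N(m)$.
\end{proposition}

\begin{proof}
Choose $y\in W$ such that $\nu\mapsto\tr(\nu y)$ is injective on $K$.
Consider the ring of formal series
$\sum_{\nu\in\mathfrak d^{-1}}a_\nu\e(\tr(\nu z))$ with $a_\nu\in\Z$
that have only finitely many terms with $\tr(\nu y)$ below any given
bound. It contains each $R_k$, and the product \eqref{eq:product} is a
unit in it. Looking at leading terms, we see that it remains an
integral domain modulo any prime $\ell$. Therefore $\ell R$ is a prime
ideal, and the fiber of $\Hmin$ over $\ell$ is integral.

The poles of $F$ are defined over $\Q$. So there is a form $F_2\in R$
with coprime Fourier coefficients such that $F_1=FF_2$ is holomorphic.
As $F$ is a unit in our ring, the coefficients of $F_1$ are again
coprime integers. Hence $F=F_1/F_2$ has neither a zero nor a pole at
the generic point of any fiber of $\Hmin$. By Theorem \ref{thm:models}
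(iii), every vertical prime divisor of $\Htor$ dominates such a fiber.
So the divisor of $F$ on $\Htor$ is horizontal.
\end{proof}

\subsection{The height of a curve}

Let $C$ be a smooth projective integral curve over $\Q$, and let
$f:C\to\Hmin_\Q$ be non-constant. Choose a normal projective model
$\calC$ over $\Z$ to which $f$ extends. The Petersson metric on
$f^*\calM_k$ is of class $L^2_1$. Over the cusps this follows from
Lemma \ref{lem:tame}, and over the elliptic fixed points the metric
becomes smooth on a finite cover. So \eqref{eq:bost} defines a real
number $k^{-2}(f^*\overline\calM_k)^2$, which is independent of $k$ and
of $\calC$. If $f$ is the normalization of a prime divisor $Z$, we call
this number $h(Z)$. We extend $h$ linearly to all divisors on
$\Hmin_\Q$. For any $f$ we then have
\begin{equation}\label{eq:push}
k^{-2}(f^*\overline\calM_k)^2=h(f_*C).
\end{equation}

\begin{proposition}\label{prop:diagonal}
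We have $h(T(1))=4\big(\zeta'(-1)+\frac12\zeta(-1)\big)$.
\end{proposition}

\begin{proof}
The diagonal of $\HH^2$ is a component of $T(1)$, and its stabilizer is
$\SL_2(\Z)$. Its image has volume $1/12=\vol(T(1))$, so it is all of
$T(1)$.

For an elliptic curve $\mathcal E$ over any base,
$\mathcal E\otimes_\Z\OK$ has dual
$\mathcal E\otimes_\Z\mathfrak d^{-1}$. It is thus a point of the
moduli stack, and its Hodge bundle is the square of that of
$\mathcal E$. For $\mathcal E=\C/(\Z\tau+\Z)$ we get
$A_{(\tau,\tau)}$. By Theorem \ref{thm:models} (ii), this construction
pulls $F\in R_k$ back to the elliptic modular form $F(\tau,\tau)$ of
weight $2k$. Moreover, these forms have no common zero on the $j$-line
$\PP^1_\Z$, the cusp included. They define a morphism
$\PP^1_\Z\to\Hmin$, birational onto the closure of $T(1)$. Under it
$\overline\calM_k$ pulls back to the bundle of forms of weight $w=2k$
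with the norm $|f(\tau)|(4\pi\Im\tau)^{w/2}$. By the theorem of Bost
and K\"uhn, the self-intersection number of this bundle is
$w^2(\zeta'(-1)+\frac12\zeta(-1))$. (See \cite{Ku}, Section 6, and
\cite{BKK}, Chapter 7, for the agreement of the definitions.)
\end{proof}

\subsection{Hecke correspondences}

Call a prime $p\ne D$ \emph{admissible} if $p=\varpi\varpi'$ with
$\varpi\in\OK$ totally positive. There are infinitely many admissible
primes, namely those that split completely in the narrow Hilbert class
field of $K$. The matrices over $\OK$ of determinant $\varpi$ form
$p+1$ cosets $\GK\gamma$, represented by
\begin{equation}\label{eq:reps}
\gamma=\mat\varpi001\quad\text{and}\quad
\gamma=\mat1j0\varpi\qquad(0\le j<p).
\end{equation}
For a divisor $Z$ on $\overline X$, viewed as an invariant divisor on
$\HH^2$, we put $H_\varpi Z=\sum_\gamma\gamma^*Z$. The next lemma is
classical. Terms with index $m/p$ are zero if $p\nmid m$.

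\begin{lemma}\label{lem:hecke}
We have $H_\varpi T(m)=T(pm)+p\,T(m/p)$.
\end{lemma}

\begin{proof}
The pull-back by $\gamma$ of the curve of $A\in V_m$ is the curve of
${}^t\gamma A\gamma'\in V_{pm}$. For a given $B\in V_{pm}$ we must
therefore count the $\gamma$ with
${}^t\gamma^{-1}B\gamma'^{-1}\in V$. This is a condition at $p$ only.
Completion at $\varpi$ identifies $V\otimes\Z_p$ with $M_2(\Z_p)$ and
makes $\gamma'$ invertible. The condition becomes
$B\Z_p^2\subset{}^t\gamma\Z_p^2$, where the right hand side runs
through the sublattices of index $p$. Since $p$ divides $\det B$, there
is exactly one solution if $B\notin pV$. If $B\in pV$, that is, if
$B\in pV_{m/p}$, there are $p+1$.
\end{proof}

\begin{proposition}\label{prop:hecke}
Let $Z$ be a divisor on $\Hmin_\Q$. Then $H_\varpi Z$ is defined over
$\Q$, and
\[
h(H_\varpi Z)\equiv(p+1)\,h(Z)\pmod{\Q\log p}.
\]
\end{proposition}

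\begin{proof}
Put $R'=R[1/p]$ and $F^\varpi(z)=F(\varpi z_1,\varpi'z_2)$. Let $S$ be
the graded ring of modular forms for $\Gamma_0(\varpi)$ generated by
$R'$ and $R'^\varpi$. We claim that $S$ is finite over each of these
two subrings. For $F\in R'$ of weight $k$ consider the polynomial
\[
P(t)=\big(t-p^{k/2}F^\varpi(z)\big)\prod_{j=0}^{p-1}
\Big(t-p^{-k/2}F\Big(\frac{z+j}{\varpi}\Big)\Big).
\]
Its roots are the forms $F|_k\gamma$ with $\gamma$ as in
\eqref{eq:reps}, so its coefficients are modular forms for $\GK$. Their
Fourier coefficients lie in $\Z[\zeta_p,1/p]$. They are rational,
because the Galois group only permutes the indices $j$. Thus
$P\in R'[t]$, and $F^\varpi$ is integral over $R'$. Now apply
$(\cdot)^\varpi$ to the equation $P(p^{-k/2}F(z/\varpi))=0$. This shows
that $F$ is integral over $R'^\varpi$, and proves the claim.

Let $\calY$ be the normalization of $\Proj S$. By the claim, the maps
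$F\mapsto F$ and $F\mapsto F^\varpi$ define finite morphisms
$\pi_1,\pi_2:\calY\to\Hmin[1/p]$. Both pull $\calM_k$ back to the
tautological bundle of $\Proj S$, so that
\begin{equation}\label{eq:iso}
\pi_1^*\calM_k\cong\pi_2^*\calM_k .
\end{equation}
This isomorphism changes the Petersson metric by a constant power of
$p$, as $\|F^\varpi\|(z)=p^{-k/2}\|F\|(\varpi z)$. The map
$z\mapsto(z,\varpi z)$ from $\Gamma_0(\varpi)\backslash\HH^2$ to
$X\times X$ is generically injective. Hence $\calY(\C)$ is the
Baily-Borel compactification of $\Gamma_0(\varpi)\backslash\HH^2$, both
morphisms have degree $p+1$, and $H_\varpi Z=\pi_{1*}\pi_2^*Z$.

Let $C$ be the normalization of a prime divisor of $\calY_\Q$. Choose a
normal projective model $\calC$ over $\Z$ to which both maps to $\Hmin$
extend, and such that $\calC[1/p]$ maps to $\calY$. By \eqref{eq:iso},
the two pull-backs of $\overline\calM_k$ to $\calC$ differ by a Cartier
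divisor supported over $p$ and by a power of $p$ in the metric. So
\eqref{eq:push} gives $h(\pi_{1*}C)\equiv h(\pi_{2*}C)$ modulo
$\Q\log p$. Summing over the components of $\pi_2^*Z$, we obtain
\[
h(H_\varpi Z)=h(\pi_{1*}\pi_2^*Z)\equiv h(\pi_{2*}\pi_2^*Z)
=(p+1)h(Z).\qedhere
\]
\end{proof}

\section{Arithmetic intersection theory on Hilbert modular surfaces}

\subsection{The arithmetic generating series}

Let $M$ be the $\Q$-vector space of forms in $M_2^+(D,\chi)$ with
rational coefficients.

\begin{proof}[Proof of Theorem A]
A series with coefficients in a $\Q$-vector space $U$ lies in
$M\otimes U$ if and only if its coefficients satisfy every finite
rational relation $\sum_{m\ge0}r_mb(m)=0$ that holds for all
$\sum b(m)q^m\in M$. Take such a relation. We may drop the terms with
$\chi(m)=-1$, and we may multiply by a positive integer. Theorem
\ref{thm:borcherds} then provides a Borcherds product of weight
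$k=\sum_{m>0}r_m\varphi_m$. Applying the relation to $E$ gives
$r_0=2k$. By Propositions \ref{prop:norm} and \ref{prop:horizontal},
\[
\sum_{m>0}r_m\That(m)=k\Mhat=\tfrac12r_0\Mhat .
\]
This is the required relation for $\widehat A(\tau)$.
\end{proof}

\subsection{Intersection numbers and Faltings heights}

For $m>0$ we define the real number
\begin{equation}\label{eq:defI}
I(m)=h(T(m))+\int_XG_m\,\omega^2 .
\end{equation}

\begin{proposition}\label{prop:intersection}
In $\R_N$ we have $\That(m)\cdot\Mhat^2=d_N\,I(m)$.
\end{proposition}

\begin{proof}
Choose a smooth function $\theta$ on $\R$ with $\theta(r)=0$ for
$r\le-1$ and $\theta(r)=r$ for $r\ge1$. For large real $t$, let $u_t$
be the function on $X$ which equals $\frac12\theta(\log Y-t)$ near each
cusp and vanishes elsewhere. It is invariant under complex conjugation.
It is tame and $O(\log Y)$, uniformly in $t$, and it vanishes on any
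given compact set for $t$ large.

Multiply the Petersson metric on $\calM_k$ by $e^{-ku_t}$. Close to a
cusp the new norm of $F$ is $(16\pi^2e^t)^{k/2}|F|$. So the new metric
extends over the cusps, and its pull-back to $\Htor$ is smooth. Put
$\Mhat_t=\Mhat+\amap(u_t)$ and $\omega_t=\omega+\ddc u_t$, and let
$h_t$ be the analogue of $h$ for the new metric.

We compute the height of $\calT_N(m)$ with respect to $\Mhat_t$. A
boundary component is mapped by $\pi_N$ to the closure of a cusp, which
has dimension one. The hermitian line bundle is pulled back from there,
so such a component has height zero. On the generic fiber, the sum of
the other components pushes forward to $d_NT(m)$. By \eqref{eq:push}
they contribute $d_Nh_t(T(m))$.

Let $\Omega_m$ be the Chern form of $\That(m)$. By Proposition
\ref{prop:green} (i) it is bounded for the invariant metric. Since
$\Mhat^2=\Mhat_t^2-\amap(u_t)\cdot(\Mhat+\Mhat_t)$, formulas
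\eqref{eq:a} and \eqref{eq:ht} show that
$d_N^{-1}\That(m)\cdot\Mhat^2$ is the class in $\R_N$ of the real
number
\[
I_t=h_t(T(m))+\int_XG_m\,\omega_t^2
-\int_Xu_t\,\Omega_m\wedge(\omega+\omega_t).
\]
The forms $\omega_t$ are uniformly bounded, and $G_m$ and $\log Y$ are
integrable. On the normalization of $T(m)$, the functions $|u_t|$ and
$|du_t|$ are dominated by constant multiples of $\log Y$ and
$|d\log Y|$, which are square integrable by Lemma \ref{lem:tame}.
Dominated convergence and \eqref{eq:bost} now show that $I_t$ is
continuous in $t$ and tends to $I(m)$ as $t\to\infty$. But all $I_t$
lie in one coset of the countable group $\sum_{p\mid N}\Q\log p$. So
$I_t$ is constant, and equal to $I(m)$.
\end{proof}

\begin{lemma}\label{lem:relation}
If $p$ is admissible and $m>0$, then
\[
I(pm)+p\,I(m/p)\equiv(p+1)\,I(m)\pmod{\Q\log p}.
\]
The coefficients of $E$ satisfy the same relation, as an equality.
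\end{lemma}

\begin{proof}
For the first term of \eqref{eq:defI} this follows from Lemma
\ref{lem:hecke} and Proposition \ref{prop:hecke}. Put
$p_\pm=p^{(1\pm s)/2}$. Since $\chi(p)=1$, we have
$\sigma_{p^nm_1}(s)=\sigma_{m_1}(s)\sum_{i+j=n}p_+^ip_-^j$ for
$p\nmid m_1$. Hence
\[
\sigma_{pm}(s)+p\,\sigma_{m/p}(s)=(p_++p_-)\,\sigma_m(s).
\]
At $s=-1$ the factor $p_++p_-$ equals $p+1$, and its derivative lies in
$\Q\log p$. So the integers $\sigma_m(-1)$ satisfy the relation
exactly, and the numbers $\sigma_m'(-1)$ satisfy it modulo $\Q\log p$.
Now use \eqref{eq:greenint}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $I(0)=-\Mhat^3/(2d_N)\in\R_N$. By Theorem A and Proposition
\ref{prop:intersection},
\[
f=d_N^{-1}\widehat A(\tau)\cdot\Mhat^2=\sum_{m\ge0}I(m)q^m
\ \in\ M\otimes\R_N .
\]
We claim that $f=I(0)E$. Let $p\nmid N$ be admissible, and let
$\ell:\R_N\to\Q$ be a $\Q$-linear map with $\ell(\log p)=0$. The form
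$g=\ell(f-I(0)E)\in M$ has constant term zero, so it is a cusp form. By
Lemma \ref{lem:relation},
\[
(p+1)\,g(\tau)=p\,g(p\tau)
+\frac1p\sum_{j=0}^{p-1}g\Big(\frac{\tau+j}p\Big).
\]
Therefore the value of $\phi(\tau)=\Im(\tau)|g(\tau)|$ at $\tau$ is at
most the average of its values at the $p+1$ points $p\tau$ and
$(\tau+j)/p$. The function $\phi$ attains its maximum at some point
$\tau_0$, hence also at $p\tau_0,p^2\tau_0,\dots$. As $\phi$ tends to
zero at $\infty$, we get $g=0$. This holds for every $\ell$, so the
coefficients of $f-I(0)E$ lie in $\Q\log p\subset\R_N$. The same is
true for a second admissible prime $p'\nmid N$. Since $\log p$ and
$\log p'$ are linearly independent over $\Q$ in $\R_N$, the claim
follows.

It remains to compare the coefficients of $q$. By Proposition
\ref{prop:diagonal} and \eqref{eq:greenint},
\[
I(1)=-\frac1{12}\left(4\frac{\zeta'(-1)}{\zeta(-1)}+2\right)
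-\frac1{12}\left(2\frac{L'(-1,\chi)}{L(-1,\chi)}+1+\log D\right)
=-\frac{C_K}6 .
\]
The coefficient of $q$ in $E$ is $4/L(-1,\chi)=-1/(3\zeta_K(-1))$.
Hence $I(0)=\frac12\zeta_K(-1)C_K$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem C]
The $m$-th coefficient of $E$ is $-4\vol(T(m))/\zeta_K(-1)$, by
Proposition \ref{prop:green} (ii). So Theorem B gives
$I(m)=-2C_K\vol(T(m))$ in $\R_N$. Both sides are real numbers
independent of $N$. Taking $N=3$ and $N=4$, we see that they are equal
in $\R$. Subtracting \eqref{eq:greenint}, we find for every $m$ with
$\chi(m)\ne-1$ that
\begin{equation}\label{eq:allheights}
h(T(m))=-4\vol(T(m))\left(\frac{\zeta'(-1)}{\zeta(-1)}+\frac12
+\frac12\frac{\sigma_m'(-1)}{\sigma_m(-1)}\right).
\end{equation}
If $T(m)$ does not meet the cusps, then $\calT_N(m)$ has no boundary
component, and \eqref{eq:ht} applies to $\overline\calM_k$ itself.
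Comparing it with Proposition \ref{prop:intersection}, we obtain
$\fh_{\overline\calM_k}(\calT_N(m))=k^2d_N\,h(T(m))$ in $\R_N$.
\end{proof}

\end{document}
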